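\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{prob}[propo]{Problem}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GC}{{\mathcal G}}
\newcommand{\HC}{{\mathcal H}}
\newcommand{\TC}{{\mathcal T}}
\newcommand{\UC}{{\mathcal U}}
\newcommand{\BC}{{\mathcal B}}
\newcommand{\CL}{{\mathcal C}}
\newcommand{\DC}{{\mathcal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Hall-Higman type theorems]
{Hall-Higman type theorems for arbitrary elements of finite linear groups}
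\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\FF$ of characteristic $\ell\geq 0$, a finite group $G$, and an
irreducible $\FF G$-representation $\Theta$. Two numbers are attached to an element $g\in G$: the order
$o(g)$ of the coset $gZ(G)$, and the degree $\deg(\Theta(g))$ of the minimal polynomial of $\Theta(g)$.
The second never exceeds the first, and a long line of results says that it is seldom much smaller.
Blichfeldt \cite{B} showed that an element of a primitive complex linear group with only two eigenvalues
has $o(g)\leq 5$. Theorem B of Hall and Higman \cite{HH} gives the lower bound $p^{a-1}(p-1)$ for an
element of order $p^a$ in a faithful $p$-modular representation of a $p$-solvable group with $O_p(G)=1$.
Thompson's work on quadratic pairs \cite{Th} shows that, beyond $p$-solvable groups, the obstruction comes
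from groups of Lie type in characteristic $\ell$. Tiep and Zalesski\u\i\ \cite[Problem 1.1]{TZ1} ask for
the possible values of $\deg(\Theta(g))$ in general. At the core of their question lies the following
problem.

\begin{prob}\label{min}
{\sl How small can $\deg(\Theta(g))$ be in terms of $o(g)$, when the group, the order of the element, and
the characteristic are all arbitrary?}
\end{prob}

Two restrictions are forced. Monomial groups contain elements of any order prime to $\ell$ with two
eigenvalues, and so do the groups $GL_n(\ell^f)$. One should therefore consider primitive groups having no
component of Lie type in characteristic $\ell$.

Earlier work deals almost entirely with elements of prime power order. For complex groups and $o(g)=p$,
lower bounds linear in $p$ are due to Robinson \cite{R} and Zalesski\u\i\ \cite{Z2}. Quasi-simple groups
with cyclic Sylow $p$-subgroups are treated in \cite{Z1} for $\ell\in\{0,p\}$. For classical groups in
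cross characteristic, semisimple $p$-elements of parabolic subgroups are handled in \cite{DZ1} and
unipotent elements in \cite{DZ2}, and the bound $p^{a-1}(p-1)-1$ for all semisimple elements with
$o(g)=p^a$ is the main result of \cite{TZ1}. The sequel \cite{TZ2} covers semisimple $p$-elements of the
exceptional groups of $BN$-rank at most $2$. Elements of arbitrary order have been treated for symmetric
and alternating groups and their double covers in characteristic $0$, cf. \cite{V}, \cite{Sta}, \cite{PVS}.

\smallskip
In this paper we answer Problem \ref{min} asymptotically. We begin with the groups of Lie type. Our first
theorem covers all types, ranks and fields, and all elements, including $\ell$-singular ones and those
inducing outer automorphisms.

\begin{theor}\label{main1}
{\sl For every $\ep>0$ there is a positive integer $B$ with the following property. Let $G$ be a finite
group with a normal quasi-simple subgroup $L$ of Lie type in characteristic $r\neq\ell$, such that
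$C_G(L)=Z(G)$. Let $\Theta$ be an irreducible $\FF G$-representation which is nontrivial on $L$. Then for
every $g\in G$
$$\deg(\Theta(g))\geq \frac{1-\ep}{\kappa}\cdot\frac{o(g)}{(B,o(g))}\,,$$
where $\kappa=2$ if $r$ divides $o(g)$ and $\kappa=1$ otherwise. In particular,
$\deg(\Theta(g))\geq c\cdot o(g)$ for an absolute constant $c>0$.}
\end{theor}

Recall that $\Theta$ is {\it quasi-primitive} if its restriction to each normal subgroup is homogeneous.
Primitive representations have this property. Let $\omega(n)$ be the number of distinct prime divisors of
$n$. Our second theorem concerns finite linear groups in general.

\begin{theor}\label{main2}
{\sl Let $G$ be a finite group with no component of Lie type in characteristic $\ell$, and let $\Theta$ be
a faithful irreducible quasi-primitive $\FF G$-representation. Let $g\in G$, $k:=\deg(\Theta(g))$, and
$\ep>0$. Then the following statements hold, with $c(\ep)>0$ and $p(\ep)$ depending only on $\ep$, and
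with absolute constants $c,C>0$.

{\rm (i)} If no component of $G$ covers an alternating group of degree $\geq 8$, then
$$k\geq c(\ep)\cdot\frac{o(g)}{(2+\ep)^{\omega(o(g))}}\,.$$
In particular, $\log k/\log o(g)\to 1$ as $o(g)\to\infty$.

{\rm (ii)} If $o(g)$ is a power of a prime $p$, then $k\geq c\cdot o(g)$. If moreover $p>p(\ep)$, then
$k\geq o(g)/(2+\ep)$.

{\rm (iii)} In all cases, $\log o(g)\leq C\sqrt{k\log k}$.}
\end{theor}

Note that $\dim(\Theta)$ does not appear in any of these bounds. Part (iii) is thus a recognition theorem.
A finite primitive linear group, of any dimension, which contains an element whose minimal polynomial has
degree $k$ and whose order modulo scalars exceeds $\exp(C\sqrt{k\log k})$ has a component of Lie type in
characteristic $\ell$. In the original setting of Hall and Higman no primitivity is needed.

\begin{corol}\label{main3}
{\sl Let $\ep>0$ and let $\ell=p$ be sufficiently large in terms of $\ep$. Let $G$ be a finite group with
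$O_p(G)=1$ and no component of Lie type in characteristic $p$. Then $\deg(\Theta(g))\geq(1-\ep)|g|$ for
every faithful $\FF G$-representation $\Theta$ and every $p$-element $g\in G$.}
\end{corol}

The shape of these bounds cannot be improved. A transvection of $SL_2(p)$ has $(p-1)/2$ eigenvalues in a
complex representation of degree $(p-1)/2$. So the constant $2$ is optimal in Theorems \ref{main1} and
\ref{main2}(ii), and tensor products of these examples over distinct primes show that it is optimal in
Theorem \ref{main2}(i). Pseudoreflections of $GU_n(q)$ in Weil representations show that $B$ must grow as
$\ep\to0$. By Landau's theorem, the symmetric group of degree $k+1$ has elements with
$\log o(g)\sim\sqrt{k\log k}$, so Theorem \ref{main2}(iii) is optimal up to the value of $C$.

We have not computed the constants, and we do not classify the triples with $\deg(\Theta(g))<o(g)$. For
the $p$-elements that they cover, \cite{TZ1} and \cite{TZ2} remain more precise. Theorem \ref{main2} and
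Corollary \ref{main3} use the classification of finite simple groups.

\smallskip
The idea of the proof is to show that the eigenvalues of $g$, counted with multiplicity, are nearly
equidistributed. Unlike a bound for the degree, this property can be established for the semisimple part,
the unipotent part, the field automorphism part and the $\ell$-part of $g$ separately, and the errors then
add up. In \S3 we bound Brauer characters at unipotent elements, uniformly in $\ell$ and in the rank. For
complex characters such bounds are due to Gluck \cite{G} and to Larsen and Tiep \cite{LT}, and our use of
unipotent radicals goes back to Gluck. In \S4 the orthogonality of Green functions transfers this bound to
tori lying in no parabolic subgroup. As in \cite[\S4]{TZ1}, the theorem of Brou\'e and Michel \cite{BM}
makes Deligne-Lusztig theory available for Brauer characters. Theorem \ref{main1} is proved in \S5, and
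Theorem \ref{main2} and Corollary \ref{main3} in \S6.

Throughout, $C$, $c$ and $\delta$ are positive absolute constants which may change from line to line. If
$g\in GL(V)$ has finite order $o(g)$ modulo scalars, then $\deg(g)$ is the degree of its minimal
polynomial. Neither number changes when $g$ is rescaled, so we may assume $|g|=o(g)$ when convenient. The
{\it mass} of a subquotient $M$ of $V$ is $\dim M/\dim V$. We write $\chi_V$, or just $\chi$, for the
Brauer character of $V$ divided by $\dim V$, and $V^X$ for the fixed space of $X$. If $\ell=0$, all
elements of finite order are $\ell'$-elements.

\section{Some preliminaries}

\begin{lemma}\label{tens}
{\sl {\rm (i)} If $g$ permutes the summands of $V_1\oplus\ldots\oplus V_m$ cyclically, then
$\deg(g)=m\cdot\deg(g^m|_{V_1})$.

{\rm (ii)} $\deg(g_1\otimes g_2)\geq\deg(g_1)\cdot\deg(g_2^{o(g_1)})$.

{\rm (iii)} Suppose that $g$ permutes the factors of $V_1\otimes\ldots\otimes V_m$ cyclically, that
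$\dim V_1\geq2$, and that $g^m$ induces $h$ on $V_1$. Then $o(g)=m\cdot o(h)$ and
$\deg(g)\geq m\cdot\max\{1,\deg(h)-1\}$.}
\end{lemma}

\begin{proof}
(i) The operator $\sum_{i<m}g^if_i(g^m)$ kills $V_1$ if and only if each $f_i(g^m)$ does.

(ii) Let $m=|g_1|=o(g_1)$ and $g=g_1\otimes g_2$. If $\sum_{i<\deg(g_1)}g^if_i(g^m)=0$, then
$\sum_i g_1^i\otimes g_2^if_i(g_2^m)=0$, and so $f_i(g_2^m)=0$ for all $i$. Hence the powers $g^{i+mj}$
with $i<\deg(g_1)$ and $j<\deg(g_2^m)$ are linearly independent.

(iii) We may assume that $g(v_1\otimes\ldots\otimes v_m)=hv_m\otimes v_1\otimes\ldots\otimes v_{m-1}$, and
the first claim follows. Let $v$ be an eigenvector of $h$. Take the span of the tensors with at most one
factor different from $v$, modulo $v\otimes\ldots\otimes v$. This is a direct sum of $m$ copies of
$V_1/\FF v$, to which (i) applies.
\end{proof}

Let $A$ be a cyclic $\ell'$-group acting on $V$, with character group $\hat A$. For $\lam\in\hat A$ let
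$\nu(\lam)=\nu_A(\lam)$ be the mass of the $\lam$-eigenspace. Thus $\nu$ is a probability measure on
$\hat A$. For $K\leq A$ let $\nu^K$ be the average of the translates of $\nu$ by the group $K^\perp$ of
characters trivial on $K$, and set
$$\Delta(A,K):=\sum_{\lam\in\hat A}|\nu(\lam)-\nu^K(\lam)|\leq2.$$
This number is $0$ if $V$ is induced from $K$. We call $A$ {\it $(B,\kappa,\ep)$-flat} if
\begin{equation}\label{flat}
\nu(X)\leq\kappa\,(B,|A|)\,\frac{|X|}{|A|}+\ep\qquad\mbox{for all }X\subseteq\hat A.
\end{equation}
Flatness persists when $B$ is replaced by a multiple or a generator of $A$ is rescaled. By averaging over
level sets, (\ref{flat}) also holds for functions $X:\hat A\to[0,1]$, where $\nu(X)=\sum\nu(\lam)X(\lam)$
and $|X|=\sum X(\lam)$. The trivial group is $(1,1,0)$-flat.

\begin{lemma}\label{meas}
{\sl Let $K,K'\leq A$.

{\rm (i)} $\Delta(A,K)$ is at most the mean, weighted by mass, of its values on the factors of any
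$A$-invariant filtration of $V$.

{\rm (ii)} $\Delta(A,K\cap K')\leq\Delta(A,K)+\Delta(A,K')$. If $K'\leq K$, then
$\Delta(A,K')\leq\Delta(A,K)+\Delta(K,K')$.

{\rm (iii)} $\Delta(A,K)^2\leq\sum_{x\in A\setminus K}|\chi(x)|^2$.

{\rm (iv)} If $K$ is $(B,\kappa,\ep)$-flat, then $A$ is both $(B,\kappa,\ep+\Delta(A,K))$-flat and
$((A:K)B,\kappa,\ep)$-flat.}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. For (ii), note that averaging does not increase the norm, that
$(\nu^K)^{K'}=\nu^{K\cap K'}$, and that $\nu^K(\lam)=\nu_K(\lam|_K)/(A:K)$. Part (iii) follows from the
Cauchy-Schwarz inequality and Parseval's formula. For the first claim in (iv), apply (\ref{flat}) for $K$
to the function giving the density of $X$ in the fibres of $\hat A\to\hat K$. For the second, apply it to
the image of $X$ in $\hat K$.
\end{proof}

For an $\ell$-element $y\neq1$ we measure the distance of $V$ from a free module by
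$$\Delta(y):=\max_{j\geq0}\left(\frac{\dim\Ker(y-1)^j}{\dim V}-\frac{j}{|y|}\right).$$

\begin{lemma}\label{jord}
{\sl {\rm (i)} The analogue of Lemma \ref{meas}(i) holds for $\Delta(y)$.

{\rm (ii)} If $z\in\la y\ra$ has order $\ell$, then $\Delta(y)\leq\Delta(z)+1/\ell$ and
$\deg(y)>(\deg(z)-1)|y|/\ell$.

{\rm (iii)} $\Delta(y)\dim V\leq\sum_b\min\{b,|y|-b\}$, where $b$ runs over the sizes of the Jordan
blocks of $y$.

{\rm (iv)} The Jordan blocks of size at most $(1-\eta)|y|$ have total mass at most $\Delta(y)/\eta$.}
\end{lemma}

\begin{proof}
Dimensions of kernels are subadditive on filtrations, and $z-1=(y-1)^{|y|/\ell}$ for $z=y^{|y|/\ell}$.
This gives (i) and (ii). A block of size $b$ contributes $\min\{j,b\}-jb/|y|$ to
$\dim\Ker(y-1)^j-j\dim V/|y|$. For $j\leq|y|$ this lies between $0$ and $b(1-b/|y|)$, and it is at least
$\eta b$ if $b\leq j=\lfloor(1-\eta)|y|\rfloor$. This gives (iii) and (iv).
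\end{proof}

The next three lemmas are standard.

\begin{lemma}\label{comm}
{\sl Let $R,Y\leq GL(V)$ be finite groups, where $R$ is an $\ell'$-group normalized by $Y$. Then
$|\chi(u)|^2\leq|Y|^{-1}\sum_{y\in Y}\chi([u,y])$ for all $u\in R$.}
\end{lemma}

\begin{proof}
Lift $V|_R$ to a unitary representation, and let $M$ be the average of the matrices of the elements $u^y$.
Now use $|{\rm tr}(M)|^2\leq\dim V\cdot{\rm tr}(M^*M)$ and the $Y$-invariance of $\chi$.
\end{proof}

\begin{lemma}\label{heis}
{\sl Let $E\leq GL(V)$ be an irreducible $r$-group with $W:=E/Z(E)$ abelian, and let $x$ normalize $E$.

{\rm (i)} If $x$ is an $\ell'$-element, then $|\chi(x)|^2\leq|C_W(x)|/|W|$.

{\rm (ii)} Let $x\neq1$ be an $\ell$-element whose nontrivial powers have no nontrivial fixed points on
$W$. Then all Jordan blocks of $x$ have size $|x|$, apart from one block of size $1$ or $|x|-1$.}
\end{lemma}

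\begin{proof}
This is the argument of \cite{HH}. Coset representatives of $Z(E)$ form a basis of $\End(V)$ on which $x$
acts monomially, and (i) follows. In (ii), $\End(V)$ is the sum of $\FF$ and a free module, so $V$ is an
endotrivial module for the cyclic group $\la x\ra$.
\end{proof}

\begin{lemma}\label{cyc}
{\sl Let $H$ have cyclic Sylow $\ell$-subgroups, and let $z\in H$ have order $\ell$. Assume that $C_H(z)$ is
abelian, of index $e$ in $N_H(\la z\ra)$. Then $\Delta(z)\leq e^3/\dim V$ on every simple $\FF H$-module
$V$.}
\end{lemma}

\begin{proof}
The Sylow subgroup $P\ni z$ is a trivial intersection subgroup with normalizer $N:=N_H(\la z\ra)$. Unless
$V$ is projective, $V|_N$ is the sum of a projective module and the Green correspondent of $V$. The latter
is uniserial, and by the theory of cyclic blocks \cite[\S VII.2]{Fe} its length $j$ satisfies $j\leq e$ or
$j\geq|P|-e$. Its composition factors have dimension at most $e$, so its restriction to $P$ consists of at
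most $e$ Jordan blocks of size $j$. Hence $z$ has at most $e^2$ blocks of size less than $\ell$, each of
size at most $e$ or at least $\ell-e$. Apply Lemma \ref{jord}(iii).
\end{proof}

\section{Unipotent elements}

In \S\S3--5, $\GC$ is a simple simply connected algebraic group in characteristic $r\neq\ell$, $F$ is a
Steinberg endomorphism of $\GC$, and $q$ is the absolute value of the eigenvalues of $F$ on the character
group of a maximal torus. Furthermore, $L\leq GL(V)$ is an irreducible quasi-simple group which is a
quotient of $\GC^F$. We say that $L$ has {\it small rank} if $\rank(\GC)\leq1000$, and {\it large rank}
otherwise. If $L$ is classical, then $N$ is its natural module, $n=\dim N$, and $\supp(u)$ is the rank of
$u-1$ on $N$ for $u\in L$ unipotent.

\begin{propo}\label{unip}
{\sl We have $|\chi(u)|\leq Cq^{-\delta}$ for every unipotent element $u\neq1$ of $L$. If $L$ is classical,
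then $|\chi(u)|\leq Cq^{-\delta\supp(u)}$.}
\end{propo}

\begin{proof}
In 1) -- 3) we assume that $L$ has small rank. Then it suffices to prove the first bound, and we may assume
that $q$ is large.

1) Suppose that $L$ has $BN$-rank $1$. By the known decomposition matrices (see \cite{Bu1},
\cite[Example 3.1]{TZ1}, \cite{Bu2}, \cite{H}, \cite{LM}), the Brauer character of $V$ is a sum, with
signs, of a bounded number of complex irreducible characters. For the types $A_1$, ${}^2A_2$, ${}^2B_2$,
${}^2G_2$, the character tables show that all complex irreducible characters are bounded at $u$ by
$Cq^{1/2}$, $Cq$, $Cq$, $Cq^2$, respectively. By \cite{LaS}, $\dim V$ is at least $cq$, $cq^2$, $cq^3$,
$cq^4$, respectively. Thus $|\chi(u)|\leq Cq^{-1/2}$.

2) Now let the $BN$-rank be at least $2$. For subspaces of $V$, write $M\preceq M'$ if $M/(M\cap M')$ has
mass at most $Cq^{-1/2}$. For a simple relative root $\al$, let $U_\al$ be its root group and
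$H_\al:=\la U_\al,U_{-\al}\ra$. Let $\tau$ be a nontrivial simple $H_\al$-module. Then
$\dim\tau^{U_\al}\leq Cq^{-1/2}\dim\tau$ by 1). Also, $\dim H^1(H_\al,\tau)$ is bounded by an absolute
constant \cite{GT}, and so it is at most $Cq^{-1/2}\dim\tau$. Since $H_\al$ is perfect, $\dim V^{H_\al}$ is
at least the number of trivial composition factors of $V|_{H_\al}$ minus the sum of
$\dim H^1(H_\al,\tau)$ over the other factors. Hence $V^{U_\al}\preceq V^{H_\al}$.

Let $\beta$ be adjacent to $\al$. The subgroup $H_\al$ contains a cyclic torus $T_\al$ in the direction of
the coroot of $\al$, of order $q-1$ (of order $q^2-1$ in type ${}^2F_4$). Take the central series
$U_\beta=U^0>U^1>\ldots$ whose factors correspond to the $F$-orbits of absolute roots. As $\al$ and $\beta$
are not orthogonal, $T_\al$ acts on each factor by field multiplications, with kernel of bounded order. So
its orbits on the nontrivial characters of each factor have length at least $cq$. Therefore $T_\al$ has a
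fixed space of mass at most $C/q$ on $[V,U_\beta]=\bigoplus_i[V^{U^{i+1}},U^i]$. We obtain
$$V^{H_\al}\subseteq V^{T_\al}\preceq V^{U_\beta}\preceq V^{H_\beta}.$$
The Dynkin diagram is connected and $\bigcap_\al V^{H_\al}=V^L=0$. So every $V^{H_\al}$, and hence every
$V^{U_\al}$, has mass at most $Cq^{-1/2}$. The same bound then holds for the trivial composition factors of
$V|_{H_\al}$. By 1), $|\chi(u)|\leq Cq^{-1/2}$ for all unipotent elements $u\neq1$ of $H_\al$.

3) Let $\UC$ be the unipotent radical of an $F$-stable Borel subgroup, with $u\in U:=\UC^F$. The centre
$Z(\UC)$ is a root subgroup or a product of two root subgroups. If $u\in Z(\UC)$, then either $u$ is
conjugate into some $H_\al$, or $\GC^F$ is untwisted and $u=u_1u_2$, with $u_1,u_2\neq1$ in the two root
subgroups. In the latter case, let $Y$ be the centralizer of $u_2$ in the split torus. For $y\in Y$ the
commutator $[u,y]$ is a nontrivial root element, apart from a proportion $\leq C/q$ of exceptions. So
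$|\chi(u)|\leq Cq^{-1/4}$ by Lemma \ref{comm}.

If $u\notin Z(\UC)$, then $C_\UC(u)$ is a proper closed subgroup with boundedly many components, whence
$(U:C_U(u))\geq cq$. Lemma \ref{comm}, with $R=Y=U$, and induction along the upper central series of $\UC$
now give $|\chi(u)|\leq Cq^{-\delta}$.

4) From now on $L$ has large rank. If $N$ carries a form, call $(E,E')$ a {\it pair} if $E,E'\subseteq N$
are independent subspaces with totally singular sum, and set
$$X(E,E'):=\{1+\xi-\xi^*\mid\xi\in\Hom(N/E'^\perp,E)\},$$
where $\xi^*$ is the adjoint of $\xi$. In the linear case, a pair consists of $E\subseteq N$ and
$E'\subseteq N^*$ with $E'(E)=0$, and $X(E,E'):=1+E\otimes E'$. We view these abelian $r$-groups as
subgroups of $L$. We speak of an {\it $s$-pair} if $\dim E=\dim E'=s$; then $X(E,E')$ is the additive group
of $s\times s$ matrices. Let $m:=\lfloor n/20\rfloor$. We claim that
\begin{equation}\label{fix}
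V^{X(E,E')}\mbox{ has mass at most }Cq^{-s}\mbox{ for every $s$-pair with }s\leq m.
\end{equation}

Suppose that $(E,E'\oplus E'')$ is a pair, all three spaces having dimension $m$. A Levi subgroup contains
a group $Y\simeq\Hom(E',E'')$ which, together with $X(E,E')$, generates a group of class $2$ with centre
$X(E,E'')$. The commutator map is matrix multiplication. On an eigenspace for a nontrivial character of
$X(E,E'')$, the group $Y$ therefore permutes the eigenspaces of $X(E,E')$ in orbits of length at least
$q^m$. So $V^{X(E,E')}$ is contained in $V^{X(E,E'')}$ up to mass $q^{-m}$. The same holds if we change the
first member of the pair instead of the second.

Given two $m$-pairs $(E,E')$ and $(D,D')$, there is an $m$-pair $(J,J')$ which is orthogonal to both and
independent of both. Then $(E,E')$, $(E,J')$, $(J,J')$, $(D,J')$, $(D,D')$ is a sequence of four such
changes. Next, $X(E,E')$ meets a conjugacy class of size at least $|L|^c$. By \cite[Theorem 1.1]{LiS}, a
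bounded power of such a class covers $L/Z(L)$. As $L$ is $2$-generated, it is generated by boundedly many
conjugates of $X(E,E')$. Since $V^L=0$, we obtain (\ref{fix}) for $s=m$.

For $s<m$, choose an $s$-pair $(D,D')$ at random inside an $m$-pair $(E,E')$. A given nontrivial character
of $X(E,E')$ is trivial on $X(D,D')$ with probability at most $2q^{-s}$. All the groups $X(D,D')$ are
conjugate, so (\ref{fix}) follows.

5) Let $s:=\supp(u)$. If $s<100$, then $u$ lies in a standard classical subgroup $L_1$ of dimension $300$.
By (\ref{fix}), the trivial composition factors of $V|_{L_1}$ have mass at most $C/q$, and 3) applies to
the others.

Let $s\geq100$ and $t:=\lfloor s/10\rfloor$. Choose a $u$-invariant totally singular subspace $M$ of
dimension $t$ and let $M':=M^\perp$. In the linear case, choose $u$-invariant subspaces $M\subset M'$ of
dimension and codimension $t$, respectively. Let $Q$ be the unipotent radical of the stabilizer of
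$M\subset M'$. On $N_0:=M'/M$ the rank of $u-1$ is at least $s-2t$. The derived subgroup $Q'$ contains
$X(E,E')$ for some $\lfloor t/2\rfloor$-pair, so $V^{Q'}$ has mass at most $Cq^{-\lfloor t/2\rfloor}$.

Consider a simple $Q\la u\ra$-submodule $\tau$ of $[V,Q']$. If $\tau|_Q$ is reducible, then
$\chi_\tau(u)=0$. Otherwise Lemma \ref{heis} applies, where $W$ is the quotient of $Q/Z(Q)$ by the radical
of the commutator form attached to a nontrivial character of $Q'$. Here $Q/Z(Q)=M\otimes N_0$; in the
linear case it is $(M\otimes N_0^*)\oplus((N/M')^*\otimes N_0)$. The classical group on $N_0$ centralizes
$Q'$, so it preserves the radical. Hence $W=\bar M\otimes N_0$ for a nonzero quotient $\bar M$ of $M$, and
similarly in the linear case. As $u$ fixes a nonzero vector of $\bar M$, the $\la u\ra$-module $W$ contains
$N_0$ or $N_0^*$. Thus $|\chi_\tau(u)|^2\leq q^{-(s-2t)}$, and the proposition follows.
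\end{proof}

\begin{corol}\label{triv}
{\sl {\rm (i)} If $R\leq L$ is an $r$-subgroup, then $V^R$ has mass at most $1/|R|+Cq^{-\delta}$.

{\rm (ii)} Let $H\leq L$ be a quasi-simple classical group over $\FF_Q$ in characteristic $r$. Suppose that
a unipotent element $u\in H$ has support $s$ on $N$ and $s'$ on the natural module of $H$. Then the trivial
composition factors of $V|_H$ have total mass at most $Cq^{-\delta s}+CQ^{-\delta s'}$.

{\rm (iii)} If $x\in GL(V)$ is not scalar and normalizes $L$, then $(x-1)V$ has mass at least an absolute
constant $c_0>0$.}
\end{corol}

\begin{proof}
For (i), average $\chi$ over $R$. In (ii), the mass in question differs from $\chi(u)$ by at most
$\max|\chi_\tau(u)|$, taken over the nontrivial simple $H$-modules $\tau$.

(iii) For $b\in L$ we have $\rank([x,b]-1)\leq2\rank(x-1)$. A quasi-simple group of Lie type of bounded
rank is generated by boundedly many conjugates of any noncentral element \cite{GS}. This settles the case
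where the rank of $L$ is bounded. In general, choose a long root element $b$ not centralized by $x$. Then
$[x,b]$ is a product of two long root elements. So it is a noncentral element of a standard subgroup $L_1$
of bounded dimension, and by (\ref{fix}) we can choose $L_1$ so that $V^{L_1}$ has mass at most $1/2$. Now
apply the generation result to $L_1$.
\end{proof}

\section{Semisimple elements}

We first collect some facts valid for any connected reductive group $\HC$ with a Steinberg endomorphism
$F$ and Weyl group $W$. Let $\psi$ be an irreducible Brauer character of $\HC^F$. By \cite{BM}, $\psi$
agrees on $\ell'$-elements with an integral combination $\tilde\psi$ of characters in
${\mathcal E}_\ell(\HC^F,(s))$, for a single semisimple $\ell'$-element $s$ of the dual group. Set
$a(\TC,\theta):=(\tilde\psi,R_{\TC,\theta})$. If $a(\TC,\theta)\neq0$, then the $\ell'$-part of $\theta$
corresponds to a conjugate of $s$ in the dual torus. So for each $\TC$ there are at most $|W|$
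possibilities for this $\ell'$-part, and on central $\ell'$-elements they all agree with the central
character of $\psi$.

Let $x$ be a semisimple $\ell'$-element and $\CL:=C_\HC(x)^\circ$. By \cite[Corollary 7.6]{DL},
\begin{equation}\label{dl}
\psi(x)=\sum_\TC c(\TC,\CL)\sum_\theta a(\TC,\theta)\theta(x).
\end{equation}
Here $\TC$ runs over the $F$-stable maximal tori of $\CL$ up to $\CL^F$-conjugacy, the numbers
$c(\TC,\CL)$ depend only on $\TC$ and $\CL$, and $c(\TC,\TC)=1$. Put
$\rho(\TC):=\sum_\theta a(\TC,\theta)/\psi(1)$.

\begin{lemma}\label{green}
{\sl Let $H=\HC^F$, $T=\TC^F$ and $e=(N_H(\TC):T)$. Let $\mu$ be the mean of $|\psi(u)/\psi(1)|^2$ over the
unipotent elements $u\in H$. Then $|\rho(\TC)|^2\leq e\mu\cdot|T||H|_r^2/|H|$.}
\end{lemma}

\begin{proof}
The function $\sum_\theta R_{\TC,\theta}$ is supported on the unipotent elements, where it equals $|T|$
times the Green function $Q_\TC$. So $\psi(1)\rho(\TC)=(|T|/|H|)\sum_u\psi(u)Q_\TC(u)$. By
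\cite[Theorem 6.9]{DL}, $\sum_uQ_\TC(u)^2=e|H|/|T|$, and $H$ has $|H|_r^2$ unipotent elements. Apply the
Cauchy-Schwarz inequality.
\end{proof}

Let $k$ be a prime, odd in the unitary case. A {\it basic torus} of $GL^\pm_k(Q)$ is a cyclic maximal torus
of order $Q^k\mp1$, or any maximal torus if $k=2$. All its noncentral elements are regular.

\begin{lemma}\label{singer}
{\sl Let $H$ be a quasi-simple quotient of $SL^\pm_k(Q)$. Let $A=\la a\ra$ normalize $H$, with $a$ acting on
$H$ as an element $t$ of a basic torus $T$. Let $\tau$ be a simple $HA$-module which is nontrivial on $H$.

{\rm (i)} There is a simple $GL^\pm_k(Q)$-module of dimension $>1$ on which $t$ acts, up to a scalar, as a
direct sum of copies of $a|_\tau$.

{\rm (ii)} If $A$ is an $\ell'$-group, then $\Delta(A,C_A(H))\leq CQ^{-\delta k}$ on $\tau$.}
\end{lemma}

\begin{proof}
(i) Letting $t$ act as a suitable scalar multiple of $a$, we make $\tau$ a simple module for the normal
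subgroup $SL^\pm_k(Q)\la t\ra$ of $GL^\pm_k(Q)=SL^\pm_k(Q)T$. A simple module lying over $\tau$ restricts to
a sum of $T$-conjugates of $\tau$, and $T$ centralizes $t$.

(ii) We may take $t$ to be an $\ell'$-element. Let $\psi$ be the Brauer character of the module in (i), and
put $f:=\sum_\theta a(\TC,\theta)\theta/\psi(1)$ and $\rho:=\rho(\TC)$. Elements of a basic torus which are
conjugate in $GL^\pm_k(Q)$ are conjugate under the normalizer of the torus. So, on the $\ell'$-part of $T$,
the function $f$ equals $\rho$ times the average of a single orbit of linear characters. By (\ref{dl}),
$\psi/\psi(1)-f$ vanishes on the noncentral elements of $\la t\ra$. Hence $\Delta(A,C_A(H))\leq2|\rho|$.

Of the $Q^{k(k-1)}$ unipotent elements, at most $Q^{2k^2/5}$ have support $\leq k/10$. So
$\mu\leq CQ^{-\delta k}$ by Proposition \ref{unip}, and Lemma \ref{green} gives
$|\rho|^2\leq CkQ^{-\delta k}$.
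\end{proof}

The next lemma takes a semisimple element of a classical group apart by means of basic tori. If $x$
normalizes $L$, we call $x$ {\it semisimple} when it induces an inner-diagonal automorphism of order prime
to $r$.

\begin{lemma}\label{chain}
{\sl Let $L$ have large rank, and let $A=\la a\ra$, where $a$ is semisimple and $|a|=o(a)$. Then there are
subgroups $A\geq A_n\geq A_{n-1}\geq\ldots\geq A_0$ with $(A:A_n)\leq4$ and $|A_0|\leq2$, such that the
following statements hold for $1\leq m\leq n$.

{\rm (i)} $|A_m|$ is bounded in terms of $q$ and $m$.

{\rm (ii)} $A_{m-1}$ is the centralizer in $A_m$ of at most $2m\log_2q$ subgroups $H\leq L$. Each such $H$ is
a central quotient of some $SL^\pm_k(Q)$ with $q^{m/2}\leq Q^k\leq q^{4m}$, and $A_m$ acts on $H$ through a
basic torus.

{\rm (iii)} For each such $H$, the trivial composition factors of $V|_H$ have mass at most $Cq^{-\delta m}$.}
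\end{lemma}

\begin{proof}
Take $A_n=A$ in the linear and unitary cases. Otherwise let $A_n$ be the subgroup inducing inner
automorphisms. We construct the chain so that, for $m\geq2$, a generator of $A_m$ is induced by a
semisimple isometry $s$ of $N$ for which $N$ is a direct sum, orthogonal if there is a form, of invariant
subspaces of dimension at most $m$. This gives (i).

Let $m\geq3$, take the summands to be indecomposable in this sense, and consider a summand $N_1$ of
dimension exactly $m$. We define a field extension subgroup $H$ on $N_1$, normalized by $s$, as follows.

(a) If $L$ is linear, then $s$ is irreducible on $N_1$. Take $H=SL_k(q^{m/k})$ for a prime $k|m$.

(b) If $N_1=M\oplus M^*$ with $M$ totally singular and irreducible, take the subgroup as in (a) of the
Levi subgroup $GL(M)$.

(c) Otherwise $N_1$ is nondegenerate and irreducible. In the unitary case $m$ is odd, and we take
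$SU_k(q^{m/k})$ for a prime $k|m$. In the symplectic case take $SL_2(q^{m/2})$. In the orthogonal case take
$\Omega_4^-(q^{m/4})\simeq PSL_2(q^{m/2})$ if $4|m$, and otherwise $SU_k(q^{m/2k})$ for an odd prime $k|m$.

In each case $s$ acts on $H$ through a basic torus, with order dividing $q^{2m}-1$. A power of $s$ which
centralizes $H$ is a scalar over the extension field, so it decomposes $N_1$ into smaller summands. Let
$A_{m-1}$ be the centralizer in $A_m$ of all these subgroups $H$. Its index divides $q^{2m}-1$, so
$2m\log_2q$ of them suffice.

For $m=2$ and $L$ not orthogonal, use the subgroups $SL_2(q)$ on the $2$-dimensional summands. Then $A_1$ is
scalar on each summand, and $|A_1|\leq2$ in the symplectic case. In the linear and unitary cases, use for
$m=1$ the subgroups $SL_2(q)$ on the sums of two lines of an invariant decomposition into lines. This gives
$A_0=1$. In the orthogonal case with $m=2$, write $N$ as an orthogonal sum of planes on which $s$ is a
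rotation and at most one line. Use the factors $SL_2(q)$ or $PSL_2(q^2)$ of the groups $\Omega^\pm_4(q)$ on
the sums of two of these planes. Then $|A_1|\leq2$. In the symplectic and orthogonal cases put $A_0=A_1$.
All the indices arising here divide $q^2-1$.

Finally, a regular unipotent element of $H$ has support at least $m/2$ on $N$, so (iii) follows from
Corollary \ref{triv}(ii). (If $H$ is not quasi-simple, then $q^m$ is bounded and there is nothing to prove.)
\end{proof}

\begin{propo}\label{ss}
{\sl For every $\ep>0$ there is $B$ such that $A=\la a\ra$ is $(B,1,\ep)$-flat whenever $a$ is a semisimple
$\ell'$-element normalizing $L$ and $|a|=o(a)$.}
\end{propo}

\begin{proof}
1) Suppose that $L$ has large rank. By Lemmas \ref{chain}, \ref{singer} and \ref{meas},
$$\Delta(A_m,A_{m-1})\leq Cm\,q^{-\delta m}\log q.$$
Choose $M$ large in terms of $\ep$. Let $j=0$ if $q>M$, and $j=\min\{M,n\}$ otherwise. Summing over $m>j$,
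we get $\Delta(A_n,A_j)\leq\ep$. The order of $A_j$ is bounded in terms of $M$, so we are done by Lemma
\ref{meas}(iv).

2) From now on $L$ has small rank. By Lemma \ref{meas}(iv) we may assume that $|A|$, and hence $q$, is large
in terms of $\ep$, and that $a$ is a scalar multiple of an $\ell'$-element of a maximal torus $\TC^F$. The
scalar only translates $\nu$, so we ignore it. Let $A_\al$ be the kernel on $A$ of the root $\al$.

An element $1\neq x\in A_\al$ is not regular, so it lies in a proper parabolic subgroup, with unipotent
radical $Q$, say. Being semisimple and noncentral, it satisfies $(Q:C_Q(x))\geq q$. Lemma \ref{comm}, with
$R=Q\la x\ra$ and $Y=Q$, and Proposition \ref{unip} give $|\chi(x)|\leq Cq^{-\delta}$.

3) We show that for each $\eta>0$ there is $M$ such that $\nu(\lam)\leq\eta$ for all $\lam\in\hat A$,
provided that $|A|>M$. If $|A_\al|>2/\eta$ for some $\al$, then by 2) the eigenspaces of $A_\al$ have mass
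at most $\eta/2+Cq^{-\delta}$, and we are done. Otherwise $A$ has at most $C/\eta$ non-regular elements. By
(\ref{dl}), $\chi$ agrees on the regular elements with a function $f=\sum b_\lam\lam$, where the set
$\Lambda$ of all $\lam$ with $b_\lam\neq0$ has at most $|W|$ elements and $\sum b_\lam=\rho(\TC)$. Parseval's
formula yields
$$\sum|b_\lam|^2\leq1+\frac{C}{\eta|A|}\sum|b_\lam|^2,$$
so $|f|\leq C$ when $M$ is large. Hence $|\nu(\lam)-b_\lam|\leq C/(\eta|A|)$ for all $\lam$. By Lemma
\ref{green} and Proposition \ref{unip}, $|\rho(\TC)|\leq Cq^{-\delta}$. Therefore
$\nu(\Lambda)\leq Cq^{-\delta}+C/(\eta|A|)$, and the claim follows.

4) Partition $A$ according to the connected centralizer. By (\ref{dl}) and inclusion-exclusion, $\chi|_A$ is
a linear combination of at most $C$ functions, each of which is a linear character of some subgroup $K$
(an intersection of some of the $A_\al$, or $A$ itself) extended by zero. Thus $\nu$ is a linear
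combination of the characteristic functions of at most $C$ cosets $\lam K^\perp$.

Take $\eta$ small, and $M\geq1/\eta$ as in 3). By the pigeonhole principle there is $M_1$, bounded in terms
of $M$, such that each of these subgroups $K$ has $|K|\leq M_1$ or $|K|>M\cdot M_1!$. Let $K_0\leq A$ have
order $(M_1!,|A|)$, and let $X_0$ be the union of the cosets $\lam K^\perp$ of the second kind. Applying 3)
to $K$, we get $\nu(X_0)\leq C\eta$. Moreover, $X_0$ occupies a proportion at most $C\eta$ of each coset of
$K_0^\perp$, and $\nu$ is constant on the rest of this coset. So $\nu(\lam)\leq|K_0|/((1-C\eta)|A|)$ for
$\lam\notin X_0$. Hence $A$ is $(M_1!,1,C\eta)$-flat.
\end{proof}

\section{Groups of Lie type: Arbitrary elements}

In this section all elements normalize $L$, and the cyclic groups $A$ contain no nontrivial scalars.

\begin{lemma}\label{mixed}
{\sl For every $\ep>0$ there is $B$ such that every cyclic $\ell'$-group $A$ inducing inner-diagonal
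automorphisms is $(B,\kappa,\ep)$-flat, where $\kappa=2$ if $r$ divides $|A|$ and $\kappa=1$ otherwise.}
\end{lemma}

\begin{proof}
Write $A=\la s\ra\times\la u\ra$, with $s$ semisimple and $u\in L$ unipotent. By Proposition \ref{ss} and
Lemma \ref{meas}(iv), we may assume that $|u|$ is large. Let $z\in\la u\ra$ have order $r$. Note that $u$
lies in $C_1:=O^{r'}(C_L(s))$, a central product of groups of Lie type in characteristic $r$.

1) Suppose that $|u|>r$. Since $|u|$ is large, $L$ has large rank, and the factors of $C_1$ are classical.
Choose a factor $H$ in which the component $u_H$ of $u$ has order $|u|$. Both on $N$ and on the natural
module of $H$, the element $u_H$ has a Jordan block of size greater than $|u|/r$. So each of its powers of
order greater than $r$ has support at least $|u|/r-|u|/r^2\geq|u|^{1/2}/2$ on both modules.

On a composition factor of $V|_{HA}$, the elements $s$ and $uu_H^{-1}$ are scalar. If the factor is
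nontrivial on $H$, then Lemma \ref{meas}(iii) for $\la u_H\ra$ and Proposition \ref{unip} give
$\Delta(A,\la s,z\ra)^2\leq C|u|\,2^{-\delta\sqrt{|u|}}$ on it. The other factors have mass at most
$C2^{-\delta\sqrt{|u|}}$ by Corollary \ref{triv}(ii). Thus $\Delta(A,\la s,z\ra)$ is small, and by Lemma
\ref{meas}(iv) it suffices to treat $\la s,z\ra$.

2) So let $u=z$. As before, we may assume that $r$ is large. By \cite{PST}, an element of order $r$ in a
group of Lie type in good characteristic $r$ lies in a subgroup of type $A_1$ in the same characteristic.
Applying this to the factors of $C_1$, we see that $z$ is conjugate in $C_1$ to $z^{i^2}$ for all $i$ prime
to $r$. Writing characters of $A$ as pairs $(\lam,\zeta)$, we get
$\nu(\lam,\zeta)\leq2\nu_{\la s\ra}(\lam)/(r-1)$ for $\zeta\neq1$. Also, $V^z$ has mass at most
$Cr^{-\delta}$ by Corollary \ref{triv}(i). If $X\subseteq\hat A$ has fibres $X_\lam$, then
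$$\nu(X)\leq Cr^{-\delta}+\sum_\lam\nu_{\la s\ra}(\lam)\min\Bigl\{1,\frac{2|X_\lam|}{r-1}\Bigr\}.$$
Now apply Proposition \ref{ss} to $\la s\ra$. Replacing $r-1$ by $r$ in the resulting bound costs at most
$1/(r-1)$, since (\ref{flat}) is trivial when its right-hand side exceeds $1$.
\end{proof}

\begin{lemma}\label{ell}
{\sl For every $\ep>0$ there is $\ell_0$ such that, if $\ell>\ell_0$, then $\Delta(y)\leq\ep$ for every
$\ell$-element $y\neq1$ normalizing $L$.}
\end{lemma}

\begin{proof}
By Lemma \ref{jord}(ii) we may assume that $y=z$ has order $\ell$. We use Lemma \ref{jord}(i) freely.

1) Suppose that $q$ is large and that $z$ normalizes a proper parabolic subgroup of $L$. Then $z$ acts
nontrivially on its unipotent radical. A minimal $z$-invariant subgroup $R$ of the radical not centralized
by $z$ is special, and $z$ has no nontrivial fixed points on $R/\Phi(R)$. As $|R|>\ell$, the mass of $V^R$ is
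small by Corollary \ref{triv}(i). A simple $R\la z\ra$-module which is nontrivial on $R$ is either induced
from $R$, or it is covered by Lemma \ref{heis}(ii) and has dimension at least $\ell-1$. In both cases
$\Delta(z)\leq1/(\ell-1)$ on it, by Lemma \ref{jord}(iii).

If $z$ is not inner-diagonal, then it is conjugate to a field automorphism \cite[Proposition 4.9.1]{GLS},
and $q\geq2^{\ell/2}$. So this case is settled, and we may assume that $z$ is semisimple.

2) Let $L$ have small rank. Then $q$ is large, $z\in L$, and the Sylow $\ell$-subgroups of $L$ are abelian.
By 1) we may assume that $C_\GC(z)$ is a maximal torus $\TC$. Let $\HC$ be minimal among the $F$-stable
connected reductive subgroups properly containing $\TC$, and let $H:=[\HC,\HC]^F$. Suppose that $\TC\cap H$
contains $\ZZ_\ell\times\ZZ_\ell$. Then a root of $\HC$ is trivial on some element $x$ of order $\ell$ in
this subgroup, and $\TC<C_\HC(x)^\circ<\HC$, a contradiction.

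Write $z=z_1z_0$ with $z_1\in H$ of order $\ell$ and $z_0\in Z(\HC)^F$ an $\ell$-element. Then
$C_H(z_1)=\TC\cap H$, so $H$ has cyclic Sylow $\ell$-subgroups. The element $z_0$ is trivial on the
composition factors of $V|_{\HC^F}$. The factors on which $O^{r'}(H)$ is trivial have small mass, by
Corollary \ref{triv}(i). The others are sums of simple $H$-modules of dimension at least $cq$, so
$\Delta(z)\leq C/q$ on them by Lemma \ref{cyc}.

3) Let $L$ have large rank. By Lemma \ref{chain}, $z$ acts nontrivially, through a basic torus, on one of the
subgroups $H$ described there. Then $q^{4m}\geq Q^k\geq\ell-1$, so the trivial composition factors of
$V|_H$ have small mass. By Lemma \ref{singer}(i), it remains to bound $\Delta(t)$ on a simple
$GL^\pm_k(Q)$-module $\tau$ of dimension $>1$, where $t$ is an $\ell$-element of a basic torus, of order
$\ell$ modulo the centre.

Suppose that $k=2$ or $\ell\nmid(Q\mp1)$. Then we may take $t\in SL^\pm_k(Q)$, and Lemma \ref{cyc} applies to
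this group with $e\leq k$. Its nontrivial simple modules have dimension at least $cQ^{k-1}$ by \cite{LaS}.
So $\Delta(t)\leq Ck^3/Q^{k-1}$, which is small.

Otherwise $\ell=k$. By the proof of \cite[Lemma 5.3]{TZ1}, $t$ is then conjugate to the product of a
diagonal $\ell$-element and the permutation matrix of an $\ell$-cycle. As in \cite[Theorem 5.4]{TZ1}, we
restrict to $\ZZ_{\ell^b}\wr S_\ell$, where $\ell^b=(Q\mp1)_\ell$. The composition factors are simple
$S_\ell$-modules on which $t$ acts as an $\ell$-cycle. Those of dimension $1$ are trivial on an
$(\ell-2)$-cycle, so they have small mass by Lemma \ref{mixed} applied to $SL^\pm_\ell(Q)$. On those of
dimension $\ell-2$, the element $t$ has a single Jordan block. All others have dimension at least
$\ell(\ell-5)/2$ by \cite{J}. On each of them $t$ has at most one block of size less than $\ell$, by the Green
correspondence with $\ZZ_\ell:\ZZ_{\ell-1}$. Now apply Lemma \ref{jord}(iii).
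\end{proof}

\begin{lemma}\label{field}
{\sl Let $A$ be a cyclic $\ell'$-group, let $A_0\leq A$ be the subgroup acting on $L$ by automorphisms of the
algebraic group $\GC$, and let $f:=(A:A_0)$. Then $\Delta(A,A_0)\to0$ as $f\to\infty$, uniformly in
$\ell$, $L$, $V$ and $A$.}
\end{lemma}

\begin{proof}
1) By \cite[\S2.5]{GLS}, $A\simeq\Gamma/\la F\ra$ for an abelian group $\Gamma$ consisting of bijective
endomorphisms of $\GC$ and their inverses. We identify $A_0$ with the group of algebraic automorphisms in
$\Gamma$. The quotient $\Gamma/A_0$ is infinite cyclic. It is generated by a Steinberg endomorphism $F_0$
with $F_0^f\in FA_0$, whose parameter is $q_0=q^{1/f}\geq\sqrt2$.

Let $\CL:=C_\GC(A_0)^\circ$. This group is $F_0$-stable, and $F=F_0^f$ on it. A generator $x$ of $A_0$
stabilizes a Borel subgroup $\BC$, with unipotent radical $\UC$, cf. \cite[Theorem 7.2]{Ste}. Considering the
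image of the map $b\mapsto b^{-1}x(b)$, we see that
$\dim\CL\geq\dim C_{\BC/\UC}(x)\geq\rank(\GC)/2$.

Let $D\leq\CL^F$ be an abelian $\ell'$-subgroup stable under $F_0$. Call a character of $D$ {\it bad} if it
is fixed by $F_0^{f/p}$ for some prime $p|f$. The sum of the eigenspaces for the other characters is an
$A$-module induced from $A_0$. So $\Delta(A,A_0)$ is at most twice the total mass of the bad eigenspaces.

2) Suppose that $\CL$ is not a torus. An $F_0$-stable Borel subgroup of $\CL$ then contains a connected
abelian unipotent $F_0$-stable subgroup $\DC\neq1$. Take $D=\DC^F$. A bad character is trivial on one of the
groups $[D,F_0^{f/p}]$, which have order $q^{(1-1/p)\dim\DC}\geq q^{1/2}$. By Corollary \ref{triv}(i), the
bad eigenspaces have mass at most $Cfq^{-\delta}$, and $q\geq2^{f/2}$.

3) Let $\CL$ be a torus, of dimension $d$, and let $E$ be the kernel on $\CL$ of $\Phi_f(F_0)$, where $\Phi_f$
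is the cyclotomic polynomial. Then $E\leq\CL^F$, and $E$ is generated by $d$ elements. Its order is
$\prod|\Phi_f(\al)|$, taken over the $d$ eigenvalues $\al$ of $F_0$ on the character group of $\CL$. These
have absolute value $q_0\geq\sqrt2$. So M\"obius inversion gives $|\Phi_f(\al)|\geq cq_0^{\varphi(f)}$, with
$\varphi$ the Euler function. Since $|Z(\GC)|\leq4^d$, the image of $E$ modulo the centre has order at
least $(cq_0^{\varphi(f)})^d$.

If $\ell>0$, then $|E|_\ell\leq q_0^{4\ell d}$. Indeed, the integer $Q_0:=q_0^{4(\ell-1)}$ is $1$ modulo $\ell$,
and $1$ modulo $8$ if $\ell=2$. The eigenvalues of $F^{4(\ell-1)}$ have the form $Q_0^f\zeta$, with $\zeta$ a
root of unity. For any $\ell$-adic valuation $v$ we have $v(Q_0^f\zeta-1)\leq v(Q_0^f-1)=v(Q_0-1)$, because
$\ell\nmid f$.

Fix $\ep>0$ and take $\ell_0$ from Lemma \ref{ell}. We conclude that, for large $f$, the group $E$ contains an
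element $y$ with $o(y)\geq f^5$ such that either $y$ is an $\ell'$-element, or $y$ is an $\ell$-element and
$\ell>\ell_0$. Let $D$ be generated by the $A$-conjugates of $y$.

4) Let $y$ be an $\ell'$-element. The polynomial $\Phi_f(t)$ divides $(t^f-1)/(t^{f/p}-1)$, so a character of
$D$ fixed by $F_0^{f/p}$ has order dividing $p$. Thus the bad eigenspaces lie in the fixed space of $y^f$. As
$o(y^f)\geq f^4$, this space has small mass by Proposition \ref{ss}.

5) Let $y$ be an $\ell$-element, and let $J$ be the radical of $\FF D$. Then $\dim J/J^2\leq f$, and the
eigenvalues of $F_0$ on $J/J^2\simeq D\otimes\FF$ are primitive $f$-th roots of unity. So $J$ has generators
$X_1,\ldots,X_j$, $j\leq f$, on each of which $A$ acts through a faithful character $\xi_i$ of $A/A_0$.

Let $M$ be a $DA$-module. The operator $X_i^e$ maps the $\lam$-eigenspace of $A$ to the
$\lam\xi_i^e$-eigenspace. Hence, on $M$,
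$$\Delta(A,A_0)\dim M\leq2\dim\Ker(X_i^f|_M).$$
There is a multiple $e\leq f^3$ of $f$ such that $\Ker X_1^{e+f}/\Ker X_1^e$ has mass at most $f^{-2}$. So the
quotient $V/\Ker X_1^e$ contributes at most $2f^{-2}$ to $\Delta(A,A_0)$. Repeat this with the submodule
$\Ker X_1^e$ and with $X_2$, and so on. After $j$ steps we have a total contribution of at most $2/f$, and we
are left with a submodule killed by all $X_i^{f^3}$. This submodule is killed by $(y-1)^{f^4}$, so its mass is
at most $1/f+\ep$ by Lemma \ref{ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
1) We may discard finitely many groups $L$, by making $B$ divisible by the orders of their automorphism
groups. So we assume that $L$ is a quotient of some $\GC^F$. A simple $L\la g\ra$-submodule of the
representation space is induced from a module $V$ for some $L\la g^m\ra$, where $m|o(g)$ and $V|_L$ is
irreducible and nontrivial. By Lemma \ref{tens}(i) it suffices to treat $g^m$ on $V$. Thus we may assume
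that $L\leq GL(V)$ is irreducible and that $|g|=o(g)$.

Write $\la g\ra=A\times\la y\ra$, where $y$ is the $\ell$-part of $g$, and fix a small $\eta<c_0/2$. In the
notation of Lemma \ref{field}, a subgroup of index at most $3$ in $A_0$ induces inner-diagonal
automorphisms. Either $f$ is bounded in terms of $\eta$, or $\Delta(A,A_0)\leq\eta/2$. By Lemmas \ref{mixed}
and \ref{meas}(iv), $A$ is therefore $(B_1,\kappa,\eta)$-flat, with $B_1$ depending only on $\eta$. Put
$a:=|A|/(\kappa(B_1,|A|))$. Then
\begin{equation}\label{count}
|X|\geq(\nu(X)-\eta)\,a\qquad\mbox{for all }X\subseteq\hat A.
\end{equation}
In particular, $\deg(g)\geq(1-\eta)a$, and we are done if $y=1$.

2) Choose $\ell_0$ by Lemma \ref{ell} so that $\Delta(y)\leq\eta^2$ if $\ell>\ell_0$. Suppose that
$\ell>\ell_0$, and let $X$ be the set of characters of $A$ on whose eigenspace $y$ has a Jordan block of size
greater than $(1-\eta)|y|$. Then $\nu(X)\geq1-\eta$ by Lemma \ref{jord}(iv). So (\ref{count}) gives
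$\deg(g)\geq(1-\eta)(1-2\eta)a|y|$.

3) Suppose that $\ell\leq\ell_0$. Let $X$ be the set of characters of $A$ occurring in
$(y^{|y|/\ell}-1)V$. Then $\nu(X)\geq c_0$ by Corollary \ref{triv}(iii), and so
$\deg(g)\geq c_0a|y|/2\ell_0$. Take $B=B_1(\ell_0!)^t$, where $2^t\geq2\ell_0/c_0$. Then $(B,|y|)$ either
equals $|y|$ or is at least $2^t$. In both cases $\deg(g)\geq(1-\eta)a|y|/(B,|y|)$, as required.
\end{proof}

\section{Primitive groups}

Fix $\ep>0$ and constants $c_1>0$ and $p_0$. Call $g\in GL(V)$ {\it good} if every power $x$ of $g$ satisfies
$\deg(x)\geq c_1o(x)$, and satisfies $\deg(x)\geq o(x)/(2+\ep)$ whenever all prime divisors of $o(x)$ exceed
$p_0$. The next two lemmas hold for a suitable absolute constant $c_1$ and a suitable $p_0=p_0(\ep)$.

\begin{lemma}\label{extra}
{\sl Let $E\leq GL(V)$ be an irreducible $r$-group with $W=E/Z(E)\neq1$ elementary abelian, and let $g$
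normalize $E$. Assume that the $r'$-part of $g$ has on $W$ either one homogeneous component, or two dual
ones. Then $g$ is good.}
\end{lemma}

\begin{proof}
The hypotheses pass to the powers of $g$, so we consider $g$ itself, with $|g|=o(g)$. Let $s$ and $u$ be its
$r'$-part and $r$-part, and let $d:=\dim V=|W|^{1/2}$. The commutator map makes $W$ a symplectic space. An
element of $\la g\ra$ acting trivially on $W$ is a scalar multiple of an element of $E$. If it is nontrivial,
it has order $r$ and character value $0$.

Let $x\in\la u\ra$ have order $r^j$. If $j=1$, then $|\chi(x)|^2\leq1/r$ by Lemma \ref{heis}(i). If $j\geq2$,
then $x$ has order at least $r^{j-1}$ on $W$, so $C_W(x)$ has codimension at least $r^{j-2}$. If $j=2$ and $r$
is odd, this codimension is at least $r-1$. Indeed, for odd $r$ the normalizer of $E$ modulo scalars embeds
in the affine group $W:Sp(W)$, and an affine map whose linear part is unipotent with all Jordan blocks of size
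less than $r$ has order at most $r$. By Lemma \ref{heis}(i), the sum $\sum_{x\in\la u\ra}|\chi(x)|^2$ is
therefore at most $2+C/r$.

Suppose that $s\neq1$. The nontrivial powers of $s$ have no nontrivial fixed points on $W$, so $\la u\ra$ is
faithful on $W$ and $|u|<r\dim W\leq2d$. Moreover, $|s|\leq d+1$. If $u\neq1$, then the irreducible
constituents of $s$ on $W$ are repeated, and so $|s|\leq d^{1/2}+1$. Hence $|g|\leq Cd^{3/2}$. Each
$\ell'$-element $x\in\la g\ra\setminus\la u\ra$ has $|\chi(x)|^2\leq d^{-2}$.

Write $\la g\ra=A\times\la y\ra$, where $y$ is the $\ell$-part of $g$. We have shown that
$$\Sigma:=\sum_{x\in A}|\chi(x)|^2\leq2+Cd^{-1/2}+C/r,$$
where the last term is absent if $u=1$. Let $X$ be the set of characters of $A$ on whose eigenspace $y$ has
a Jordan block of size at least $b:=\max\{1,|y|-1\}$. Then $\nu(X)\geq1-1/d$ by Lemma \ref{heis}(ii). On the
other hand, $\nu(X)^2\leq|X|\Sigma/|A|$ by the Cauchy-Schwarz inequality and Parseval's formula. Thus
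$\deg(g)\geq(1-1/d)^2\,b|A|/\Sigma$, and both required bounds follow.
\end{proof}

\begin{lemma}\label{comp}
{\sl Let $V=V_1\otimes\ldots\otimes V_m$, let $L_i\leq GL(V_i)$ be irreducible quasi-simple groups, and let
$g$ permute $L_1,\ldots,L_m$ cyclically. Assume that $L_1$ is not of Lie type in characteristic $\ell$.

{\rm (i)} If $L_1/Z(L_1)$ is not an alternating group of degree $\geq8$, or if $o(g)$ is a prime power, then
$g$ is good.

{\rm (ii)} If $L_1/Z(L_1)$ is an alternating group of degree $\geq8$, then some scalar multiple $\hat g$ of
$g$ has finite order and is conjugate in $GL(V)$ to $\hat g^{t^4}$ for all $t$ prime to $|\hat g|$.}
\end{lemma}

\begin{proof}
Let $g^m$ induce $h$ on $V_1$.

(ii) After rescaling, $h$ is the image of an element of $X=2.A_n$ or $X=2.S_n$ in a representation of $X$ on
$V_1$. The group $X\wr S_m$ acts on $V$, and $\hat g$ is the image of the product of $(h,1,\ldots,1)$ and an
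$m$-cycle. The $t$-th power of this product is conjugate to the product of $(h^t,1,\ldots,1)$ and the same
cycle. Here we may assume that $t$ is prime to $|X\wr S_m|$. Now $h^{t^2}$ is conjugate in $X$ to $\pm h$,
and so $h^{t^4}$ is conjugate to $h$.

(i) A power of $g$ has the same order on each of its cycles of factors, so it suffices to consider $g$
itself. By Lemma \ref{tens}(iii), adjusting the constants, we may assume that $m=1$. For groups of Lie type
apply Theorem \ref{main1}. For the finitely many sporadic and small alternating groups there is nothing to
prove.

It remains to consider a $p$-element $h$ of $X$, with $X$ as above. If $p\neq\ell$, then $h$ has an eigenvalue
of order at least $o(h)$. Since $h$ is conjugate to $h^{t^4}$, and to $h^{t^2}$ when $p$ is odd, we get
$\deg(h)\geq o(h)/16$, and $\deg(h)\geq\varphi(o(h))/2$ for odd $p$. If $p=\ell\geq11$, then by \cite{KZ} the
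minimal polynomial of an element of order $p$ in a nontrivial irreducible representation of $2.A_n$ has
degree at least $p-2$. For smaller $p=\ell$ this degree is at least $2$. Now apply Lemma \ref{jord}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
1) Identify $G$ with $\Theta(G)\leq GL(V)$. All abelian normal subgroups of $G$ are scalar. It is well known
that $F^*(G)$ is then a central product of $Z(G)$, the components of $G$, and $r$-groups $E$ with $E/Z(E)$
elementary abelian and $Z(E)\leq Z(G)$. Decompose each symplectic space $E/Z(E)$ orthogonally, by collecting
the homogeneous components of the $r'$-part of $g$ with their duals. Collect the components of $G$ into
$\la g\ra$-orbits. Since $V|_{F^*(G)}$ is homogeneous, we obtain decompositions
$$V=V_0\otimes V_1\otimes\ldots\otimes V_t,\qquad g=g_0\otimes g_1\otimes\ldots\otimes g_t,$$
where $V_0$ is the multiplicity space and each $g_i$ with $i\geq1$ is as in Lemma \ref{extra} or Lemma
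\ref{comp}. As $C_G(F^*(G))=Z(G)$, the number $o(g)$ is the least common multiple of
$o(g_1),\ldots,o(g_t)$. By Lemma \ref{tens}(ii), omitting tensor factors does not increase the degree.

If $o(g)$ is a prime power, then $o(g)=o(g_i)$ for some $i\geq1$, and $g_i$ is good. This proves (ii).

2) In the case of (i), all $g_i$ with $i\geq1$ are good. For each prime $p|o(g)$, in increasing order, choose
an index $i$ with $o(g_i)_p=o(g)_p$. After omitting repetitions and renumbering, the chosen elements are
$g_1,\ldots,g_w$, with $w\leq\omega(o(g))$. Let $m_i$ be the least common multiple of $o(g_1),\ldots,o(g_i)$,
so that $m_0=1$ and $m_w=o(g)$. Then $o(g_i^{m_{i-1}})=m_i/m_{i-1}$, and for $i>p_0$ all prime divisors of
this number exceed $p_0$. By Lemma \ref{tens}(ii),
$$k\geq\prod_{i=1}^w\deg(g_i^{m_{i-1}})\geq\frac{c_1^{p_0}\,o(g)}{(2+\ep)^w}\,.$$
This proves (i), since $\omega(m)/\log m\to0$ as $m\to\infty$.

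3) The $\ell$-part and the $\ell'$-part of $g$ are powers of $g$, so their minimal polynomials have degree at
most $k$. By (ii), $o(g)_\ell\leq Ck$. So in proving (iii) we may assume that $g$ is an $\ell'$-element. By the
argument in 2), the factors $g_i$, $i\geq1$, which do not come from alternating groups of degree $\geq8$
contribute a factor at most $Ck^2$ to $o(g)$.

Let $x$ be the tensor product of the remaining $g_i$, $i\geq1$, rescaled as in Lemma \ref{comp}(ii). Then $x$
has at most $k$ eigenvalues, and they are permuted by the maps $\lam\mapsto\lam^{t^4}$ with $t$ prime to
$|x|$. The orbit of an eigenvalue of order $\prod p^{b_p}$ has length $\prod e_p$, where
$e_p\geq p^{b_p}/16$ is the number of fourth powers in $(\ZZ/p^{b_p}\ZZ)^\times$. This length is at least the
sum of those $e_p$ which exceed $1$. Each prime power dividing $o(x)$ divides the order of some eigenvalue.
Hence the sum of the maximal prime power divisors of $o(x)$ is at most $Ck$. So $o(x)$ is the order of a
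permutation of degree at most $Ck$, and (iii) follows from Landau's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
By Lemma \ref{jord}(ii) we may assume that $|g|=p$. Since $O_p(G)=1$, the element $g$ does not centralize
$F^*(G)$. If $g$ acts nontrivially on $F(G)$, or moves a component, then it acts nontrivially on a nilpotent
$p'$-subgroup $R$. In the second case one can take for $R$ the group generated by the $\la g\ra$-conjugates
of a noncentral $p'$-element of that component. Theorem B of \cite{HH}, applied to $R\la g\ra$, gives
$\deg(\Theta(g))\geq p-1$.

Otherwise $g$ induces an automorphism of order $p$ on a component $L$. As $p$ is large, $L/Z(L)$ is
alternating, or of Lie type in characteristic $r\neq p$. Some composition factor of $\Theta|_{L\la g\ra}$ is
nontrivial on $L$. If it is reducible over $L$, then $\deg(\Theta(g))=p$ by Lemma \ref{tens}(i). If not, we
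apply \cite{KZ} or Theorem \ref{main1}.
\end{proof}

\end{document}
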